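\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[round]{natbib}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Or}{\textnormal{\texttt{Oracle}}}
\newcommand{\inside}{\textnormal{\texttt{inside}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}

\title{The Sample Complexity of Stackelberg Games:\\ One Binary Search per Hyperplane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a \emph{Stackelberg game} (SG), a leader commits to a mixed strategy and a follower best responds.
Bacchiocchi, Bollini, Castiglioni, Marchesi, and Gatti proved that an optimal commitment can be learned, with probability $1-\zeta$, from $\widetilde{\cO}\big(n^2\big(m^7L\log(1/\zeta)+\binom{m+n}{m}\big)\big)$ best responses.
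Here $m$ and $n$ count the actions of the leader and the follower, and $L$ is the bit-complexity of the unknown payoffs.
We give a short proof of this result through a deterministic algorithm that uses at most $4n^2mL+2n\binom{m+n}{m}$ samples.
Only finitely many hyperplanes can bound a best-response region, and a generic segment crosses them at different points, so one binary search identifies a whole hyperplane.
The proof needs no probability and no control on the precision of the queries.
A variant with $m^3$ in place of $m$ runs in polynomial time when $m$ or $n$ is fixed.
\end{abstract}

\section{Introduction}

\emph{Stackelberg games} (SGs) are the basic model of interactions in which one agent can bind itself before another one moves~\citep{Stackelberg1934,Conitzer2006}.
A \emph{leader} announces a mixed strategy, and a \emph{follower} answers with a best response.
A leader who does not know the follower's payoffs has to \emph{learn} what to announce by trying strategies and observing the answers.
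The number of trials needed is the \emph{sample complexity} of the problem.

The study of this quantity began with \citet{Letchford2009}.
Under assumptions on degeneracy and tie-breaking, \citet{Peng2019} obtained a bound that is polynomial when either player has a fixed number of actions, and they showed that exponentially many samples are needed in general.
\citet{Bacchiocchi2025} removed those assumptions.
Their main theorem gives, for every $\zeta\in(0,1)$, an algorithm that with probability at least $1-\zeta$ finds an exactly optimal commitment with
\begin{equation}\label{eq:old}
\widetilde{\cO}\left(n^2\left(m^7L\log(1/\zeta)+\binom{m+n}{m}\right)\right)
\end{equation}
samples, where the leader has $m$ actions, the follower has $n$, and the follower's payoffs have bit-complexity at most $L$.
Their proof rests on nine lemmas, most of which control the precision of the queried strategies or the probability of hitting a degenerate point.

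In this paper, we prove the same guarantee with three short lemmas.
We keep the outer loop of their algorithm and replace its three subroutines with one binary search in a sorted list.
The resulting algorithm never fails and uses at most $4n^2mL+2n\binom{m+n}{m}$ samples (Theorem~\ref{thm:main}), which improves both terms of~\eqref{eq:old}.
The complete proof is in Appendix~\ref{app:proofs}.
We also recover their two supplementary results, on running time and on equivalent follower's actions, in Appendices~\ref{app:time} and~\ref{app:equiv}.

\section{Preliminaries}\label{sec:prelim}

The leader's strategies form the simplex $\Delta_m\coloneqq\{p\in\mathbb{R}^m_+\mid\sum_ip_i=1\}$.
The follower has actions $a_1,\dots,a_n$.
Action $a_j$ comes with payoff vectors $f_j,\ell_j\in(\mathbb{Q}\cap[0,1])^m$: against $p\in\Delta_m$, it gives $f_j\cdot p$ to the follower and $\ell_j\cdot p$ to the leader.
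A \emph{best response} to $p$ is an action maximizing $f_j\cdot p$.
Among the best responses, the follower plays one that maximizes $\ell_j\cdot p$, and $u_\ell(p)$ denotes the leader's resulting payoff.
An \emph{optimal commitment} is a maximizer of $u_\ell$ over $\Delta_m$.

Like the main theorem of \citet{Bacchiocchi2025}, ours is first stated for pairwise distinct $f_1,\dots,f_n$; Appendix~\ref{app:equiv} removes this restriction.
For $k\neq j$, let $w_{jk}\coloneqq f_j-f_k$, the normal of the \emph{separating hyperplane} between $a_j$ and $a_k$.
The \emph{best-response region} of $a_j$ is the polytope
\[
\cP_j\coloneqq\{p\in\Delta_m\mid w_{jk}\cdot p\ge0\ \text{ for all }k\ne j\}.
\]
We write $V(\cP)$ for the vertex set of a polytope $\cP$.

\paragraph{Learning in Stackelberg games}
The leader knows $m$, $n$, $L$, and their own payoffs.
A \emph{sample} is a call to $\Or(p)$, which returns the action that the follower plays against $p$.
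We allow any nonzero $p\in\mathbb{R}^m_+$ as an argument, meaning the strategy $p/\sum_ip_i$.
To learn the regions, we only use two immediate facts:
\begin{align}
\Or(p)=a_j\quad&\Longrightarrow\quad w_{jk}\cdot p\ge0\ \text{ for all }k\neq j,\tag{O1}\label{O1}\\
w_{jk}\cdot p>0\ \text{ for all }k\neq j\quad&\Longrightarrow\quad\Or(p)=a_j.\tag{O2}\label{O2}
\end{align}

\paragraph{On the representation of numbers}
The \emph{bit-complexity} of a fraction is the total number of bits in its numerator and denominator, and that of a vector is the maximum over its entries.
Let $\cW$ be the set of nonzero differences $g-g'$ of vectors $g,g'\in[0,1]^m$ of bit-complexity at most $L$.
We call its members \emph{candidate normals}.
The leader knows $\cW$, and every $w_{jk}$ belongs to it.
Each of the $2m$ entries of $g$ and $g'$ has at most $2^{2L}$ possible values, so
\begin{equation}\label{eq:count}
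|\cW|\le2^{4mL}.
\end{equation}
This count is the only role of $L$ in the proof of Theorem~\ref{thm:main}.

\section{State of the art of learning in Stackelberg games}

\subsection{High-level description of the algorithm by \texorpdfstring{\citet{Bacchiocchi2025}}{Bacchiocchi et al.}}

The algorithm \emph{closes} the follower's actions one at a time.
It draws a point outside the regions learned so far, observes the response $a_j$, and takes $\cU_j=\Delta_m$ as an \emph{upper bound} of $\cP_j$.
It tests each vertex of $\cU_j$ by querying a nearby point.
If a vertex lies outside $\cP_j$, the algorithm finds a new separating hyperplane and cuts $\cU_j$ with it.
Once all vertices pass the test, $\cU_j=\cP_j$.

\subsection{Why its analysis is long}

A hyperplane is found by interpolation.
Bisection on a random segment, followed by rational reconstruction, gives one exact point of the hyperplane.
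Auxiliary random points are placed around it, and $m-1$ further bisections give enough points to solve for the normal.
One must then prove that the first point lies on a single facet, that no other facet interferes with the auxiliary points, and that the final points are linearly independent.
Moreover, the cost of a bisection depends on the precision of its endpoints.
Random points must therefore come from a grid, which creates a probability of failure, and precision grows at every stage, which leads to the factor $m^7$.

We avoid these steps by two observations.
First, the normal belongs to the known finite set $\cW$, so the position of one generic crossing determines it.
Second, if we halve the \emph{list of possible crossings} instead of the segment, the cost is logarithmic in $|\cW|$, however close the crossings are to each other.

\section{Learning an optimal commitment in SGs}

A \emph{candidate vertex} is a vertex of a polytope $\{p\in\Delta_m\mid w\cdot p\ge0\text{ for all }w\in\cW'\}$ with $\cW'\subseteq\cW$.
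There are finitely many of them.
For a candidate vertex $v$, we collect the candidate normals whose inequality $v$ violates, and we normalize them:
\[
\cW_v\coloneqq\left\{\frac{w}{|w\cdot v|}\;\middle|\;w\in\cW,\ w\cdot v<0\right\}.
\]
For $q\in\Delta_m$, the ray $q+sv$, $s\ge0$, represents the segment of strategies from $q$ towards $v$.
On this ray,
\begin{equation}\label{eq:ray}
c\cdot(q+sv)=c\cdot q-s\qquad\text{for every }c\in\cW_v,
\end{equation}
so the hyperplane with normal $c$ is crossed at time $s=c\cdot q$.
We call $q$ \emph{generic} if
\begin{itemize}
\item[(G1)] $w\cdot q\ne0$ for every $w\in\cW$, and
\item[(G2)] $c\cdot q\neq c'\cdot q$ for every candidate vertex $v$ and all distinct $c,c'\in\cW_v$.
\end{itemize}
These conditions depend only on $m$ and $L$.
They place no restriction on the game, and checking them takes no samples.

Section~\ref{sec:main} presents the main procedure, and Section~\ref{sec:check} its only subroutine.

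\subsection{\texttt{Learn-Commitment}}\label{sec:main}

Algorithm~\ref{alg:main} stores the closed actions in a set $\cC$.
Its subroutine \texttt{Check-Vertex} either confirms that a vertex $v$ lies in $\cP_j$ or returns an inequality of $\cP_j$ that $v$ violates, which we call a \emph{cut}.

\begin{algorithm}[ht]
\caption{\texttt{Learn-Commitment}}\label{alg:main}
\begin{algorithmic}[1]
\State $\cC\gets\varnothing$
\While{$\bigcup_{a_k\in\cC}\cU_k\ne\Delta_m$}\label{line:outer}
  \State $q\gets$ a rational generic point of $\Delta_m\setminus\bigcup_{a_k\in\cC}\cU_k$\label{line:q}
  \State $a_j\gets\Or(q)$; \ $\cU_j\gets\Delta_m$; \ $\cV\gets V(\cU_j)$
  \While{$\cV\neq\varnothing$}
    \State Remove a vertex $v$ from $\cV$
    \State $c\gets\texttt{Check-Vertex}(a_j,q,v)$
    \If{$c\neq\inside$}
      \State $\cU_j\gets\{p\in\cU_j\mid c\cdot p\ge0\}$; \ $\cV\gets V(\cU_j)$
    \EndIf
  \EndWhile
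  \State $\cC\gets\cC\cup\{a_j\}$
\EndWhile
\State Query every point of $\bigcup_{a_j\in\cC}V(\cU_j)$ and \Return one that maximizes $u_\ell$\label{line:final}
\end{algorithmic}
\end{algorithm}

The first lemma shows that Line~\ref{line:q} can be executed, for instance by taking the first suitable point in a fixed enumeration of $\mathbb{Q}^m$.

\begin{lemma}\label{lem:generic}
Every nonempty relatively open subset of $\Delta_m$ contains a rational generic point.
\end{lemma}

The second lemma justifies Line~\ref{line:final}.
It applies even when the response to the optimal commitment has a region of zero volume, which the algorithm never closes.
It is a form of the vertex lemma of \citet{Bacchiocchi2025}, and we prove it by averaging.

\begin{lemma}\label{lem:vertex}
Suppose that polytopes $\cU_j\subseteq\cP_j$, $a_j\in\cC$, cover $\Delta_m$.
Then some vertex of one of them is an optimal commitment.
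\end{lemma}

Together with Lemma~\ref{lem:check} below, these give the main result.

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg:main} is deterministic, always terminates with an optimal commitment, and uses at most
\[
4n^2mL+2n\binom{m+n}{m}
\]
samples.
In particular, it meets the guarantee~\eqref{eq:old} for every $\zeta\in(0,1)$.\footnote{As usual, the factor $\log(1/\zeta)$ in~\eqref{eq:old} is read as being at least $1$.}
\end{theorem}

The theorem counts samples only, and a literal implementation handles exponentially long lists.
Appendix~\ref{app:time} shows that queries of $\cO(m^3L)$ bits suffice, and that the lists can be avoided if $4mL$ is relaxed to $\cO(m^3L)$.

\subsection{\texttt{Check-Vertex}}\label{sec:check}

Algorithm~\ref{alg:check} sorts the times at which the ray $q+sv$ could leave the region of $a_j$, and it only queries strictly between or after these times.
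A query after the last one decides whether $v\in\cP_j$.
If $v\notin\cP_j$, binary search finds the exit time, and by (G2) that time belongs to a single member of $\cW_v$.

\begin{algorithm}[ht]
\caption{\texttt{Check-Vertex}}\label{alg:check}
\begin{algorithmic}[1]
\Require $a_j,q,v$
\State List $\{c\in\cW_v\mid c\cdot q>0\}$ as $c^1,\dots,c^r$, so that the times $t_h\coloneqq c^h\cdot q$ strictly increase
\State $t_0\gets0$; \ $t_{r+1}\gets t_r+1$; \ $s_h\gets(t_h+t_{h+1})/2$ for $h=0,\dots,r$
\If{$\Or(q+s_rv)=a_j$} \Return \inside
\EndIf
\State Find by binary search the least $h\in\{1,\dots,r\}$ with $\Or(q+s_hv)\ne a_j$
\State \Return $c^h$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:check}
Let $q\in\Delta_m$ be generic, let $a_j=\Or(q)$, and let $v$ be a candidate vertex.
If $v\in\cP_j$, Algorithm~\ref{alg:check} returns \inside{} after one sample.
Otherwise, after at most $4mL$ further samples, it returns a positive multiple of some $w_{jk}$ with $w_{jk}\cdot v<0$.
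\end{lemma}

\appendix
\section*{Appendix}
\begin{itemize}
\item Appendix~\ref{app:related} discusses earlier work and the origin of the ideas used here.
\item Appendix~\ref{app:proofs} proves the three lemmas and Theorem~\ref{thm:main}. It does not depend on the other appendices.
\item Appendix~\ref{app:time} bounds the precision of the queries and the running time.
\item Appendix~\ref{app:equiv} treats equivalent follower's actions.
\end{itemize}

\section{Related Works}\label{app:related}

\paragraph{Learning in Stackelberg games}
The closest work is that of \citet{Bacchiocchi2025}.
From it we take the outer loop of Algorithm~\ref{alg:main}, the idea of testing a vertex with one query displaced towards an interior point, the content of Lemma~\ref{lem:vertex}, and the use of the leader's payoffs to separate equivalent actions.
Shrinking upper bounds and checking their vertices go back to \citet{Letchford2009} and \citet{Peng2019}.
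All three papers interpolate each hyperplane from several points.
Our contribution is to replace that step with Lemma~\ref{lem:check}.
We know of no earlier simplification of the proof of~\eqref{eq:old}; the recent work of \citet{Bollini2026} uses the original procedure, with its $m^7$ term.
For $m=2$, \citet{Han2023} identify a follower from a known finite set of types with logarithmically many samples.

\paragraph{Learning polytopes with queries}
Halving a finite set of hypotheses is a classical idea in query learning~\citep{Angluin1988}.
\citet{Goldberg2000} learn a single rational polytope from membership queries and a given interior point, and they relate this task to vertex enumeration.
\citet{Goldberg2018} learn convex partitions of the simplex approximately.
\citet{Choo2026} recover a single halfspace exactly by searching along $m-1$ edges of the simplex.
The two tools of Appendix~\ref{app:time}, lexicographic perturbation and rounding by continued fractions, are standard in linear programming and in work on polyhedral oracles~\citep{Charnes1952,Schrijver1986,GLS1988}.

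\section{Omitted Proofs}\label{app:proofs}

\subsection{Proofs Omitted from \texttt{Learn-Commitment}}

\begin{proof}[Proof of Lemma~\ref{lem:generic}]
Conditions (G1) and (G2) exclude finitely many hyperplanes through the origin.
None contains $\Delta_m$, which spans $\mathbb{R}^m$, so each meets $\Delta_m$ in a closed set with empty interior in $\Delta_m$.
Removing them from a nonempty relatively open set leaves a nonempty relatively open set, and rational points are dense in $\Delta_m$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:vertex}]
Take any $p\in\Delta_m$, say $p\in\cU_j$, and let $a_k=\Or(p)$.
Write $p=\sum_{v\in S}\lambda_vv$ as a convex combination with $S\subseteq V(\cU_j)$ and all $\lambda_v>0$.
Since $a_j$ is a best response throughout $\cU_j$, the numbers $(f_j-f_k)\cdot v$, $v\in S$, are nonnegative, and their weighted average is $(f_j-f_k)\cdot p=0$.
Hence they all vanish, and $a_k$ is a best response at every $v\in S$.
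Ties favor the leader, so $u_\ell(v)\ge\ell_k\cdot v$ for $v\in S$, and
\[
u_\ell(p)=\sum_{v\in S}\lambda_v\,\ell_k\cdot v\le\max_{v\in S}u_\ell(v).
\]
Thus the best of the finitely many vertices is at least as good as every $p\in\Delta_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Correctness.}
Suppose that an iteration of the outer loop starts with $\cU_k=\cP_k$ for all $a_k\in\cC$, as the first one does.
The uncovered set is nonempty and relatively open, so $q$ exists by Lemma~\ref{lem:generic}.
The point $q$ is uncovered and lies in $\cP_j$ by~\eqref{O1}, so $a_j\notin\cC$.

Throughout the inner loop, $\cU_j$ is defined within $\Delta_m$ by some of the inequalities $w_{jk}\cdot p\ge0$.
Indeed, as long as this holds, its vertices are candidate vertices, and by Lemma~\ref{lem:check} the next cut is again such an inequality.
In particular, $\cP_j\subseteq\cU_j$.
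Each cut is violated by a vertex of the current $\cU_j$ and is therefore new, so there are at most $n-1$ cuts.
After the last one, every vertex of $\cU_j$ is found to lie in $\cP_j$, and $\cU_j=\cP_j$ by convexity.

The outer loop thus stops after at most $n$ iterations, with regions that cover $\Delta_m$.
By Lemma~\ref{lem:vertex}, the output is optimal.

\emph{Samples.}
After $t$ cuts, $\cU_j$ is given by $m+t$ inequalities in an affine space of dimension $m-1$, so it has at most $\binom{m+t}{m-1}$ vertices.
For each closed action, the query at $q$ and the first queries of all calls to \texttt{Check-Vertex} therefore number at most
\[
1+\sum_{t=0}^{n-1}\binom{m+t}{m-1}=\binom{m+n}{m}.
\]
The binary searches add at most $(n-1)\cdot4mL$ samples per closed action, and Line~\ref{line:final} adds at most $\binom{m+n}{m}$.
Summing over at most $n$ closed actions gives the bound.
\end{proof}

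\subsection{Proofs Omitted from \texttt{Check-Vertex}}

\begin{proof}[Proof of Lemma~\ref{lem:check}]
By (G2), the times $t_1,\dots,t_r$ are distinct, so $t_h<s_h<t_{h+1}$ for all $h$.
By~\eqref{O1} and (G1), $w_{jk}\cdot q>0$ for all $k\ne j$.
Hence every $w_{jk}$ with $w_{jk}\cdot v\ge0$ satisfies $w_{jk}\cdot(q+sv)>0$ for all $s\ge0$.
If $v\in\cP_j$, this applies to all $k$, and the first query returns $a_j$ by~\eqref{O2}.

Otherwise, some $w_{jk}$ have $w_{jk}\cdot v<0$, and their normalizations all appear in the list $c^1,\dots,c^r$.
Let $c^h$ be the first of these.
By~\eqref{eq:ray}, all of them have positive product with $q+sv$ when $s<t_h$, and $c^h$ has negative product when $s>t_h$.
So \eqref{O2} and \eqref{O1} give
\begin{equation}\label{eq:threshold}
\Or(q+sv)=a_j\ \text{ for }0\le s<t_h,\qquad\Or(q+sv)\ne a_j\ \text{ for }s>t_h.
\end{equation}
The answers at $s_1,\dots,s_{h-1}$ are therefore $a_j$, and those at $s_h,\dots,s_r$ are not.
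The algorithm reaches the binary search, which returns $c^h$ within $\lceil\log_2r\rceil\le4mL$ samples by~\eqref{eq:count}.
\end{proof}

\section{On the Running Time of Algorithm~\ref{alg:main}}\label{app:time}

We now choose $q$ explicitly, so that a normal can be read off the digits of its crossing time.

\begin{theorem}\label{thm:time}
Algorithm~\ref{alg:main} can be run with queries of bit-complexity $\cO(m^3L)$ and the sample bound of Theorem~\ref{thm:main}.
Moreover, a deterministic variant finds an optimal commitment with $\cO\big(n^2m^3L+n\binom{m+n}{m}\big)$ such queries, in time that is polynomial when $m$ or $n$ is fixed.
\end{theorem}

We use rounding by continued fractions \citep[Corollary~6.3a]{Schrijver1986}: given $y\in\mathbb{Q}$ and an integer $D\ge1$, at most one rational with denominator at most $D$ lies at distance less than $1/(2D^2)$ from $y$, and, if it exists, it can be found in polynomial time.

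Set $K\coloneqq2^{2mL}$, $D\coloneqq(mK)^{m+1}$, and $N\coloneqq8D^3$, so that $\log N=\cO(m^2L)$.
Multiplying normals, $q$, or $v$ by positive numbers affects neither genericity nor the proof of Lemma~\ref{lem:check}, so we may work with integer vectors.
We scale each candidate normal and each stored cut to have coprime integer entries.
Clearing the $2m$ denominators in $g-g'$ shows that these entries are at most $K$ in absolute value.

Call a nonnegative integer vector $x$ \emph{short} if its entries are at most $(mK)^m$.
Then $|w\cdot x|\le D$ for all $w\in\cW$.
Consider a nonsingular $m\times m$ linear system with integer data of absolute value at most $K$ and a nonnegative solution.
By Cramer's rule, multiplying the solution by the absolute value of the determinant gives a short vector.
In particular, we may represent every candidate vertex by a short vector.

\begin{lemma}\label{lem:digits}
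Let $x$ be short and let $q\coloneqq N^mx+(N^{m-1},\dots,N,1)$.
\begin{enumerate}
\item[(i)] For every $w\in\cW$, we have $w\cdot q\ne0$, and $w\cdot x<0$ implies $w\cdot q<0$.
\item[(ii)] For every short $v$ and $c\in\cW_v$, we have $|c\cdot q|<N^{m+1}$, and $c$ can be computed in polynomial time from any rational $t$ with $|t-c\cdot q|\le1/N$.
\end{enumerate}
In particular, $q$ is generic.
\end{lemma}

\begin{proof}
(i) With $w_0\coloneqq w\cdot x$, we have $w\cdot q=\sum_{i=0}^mw_iN^{m-i}$.
The $w_i$ are integers of absolute value at most $D$, not all zero.
Since $D/(N-1)<1$, the sum has the sign of its first nonzero term.

(ii) Write $c=w/|w\cdot v|$ and $c_0\coloneqq c\cdot x$, so that $c\cdot q=\sum_{i=0}^mc_iN^{m-i}$.
Each $c_i=w_i/|w\cdot v|$ has denominator and absolute value at most $D$, which gives $|c\cdot q|\le2DN^m<N^{m+1}$.
For $i=0,\dots,m$,
\[
\left|\frac{t-\sum_{h<i}c_hN^{m-h}}{N^{m-i}}-c_i\right|\le\frac1N+\frac{D}{N-1}\le\frac{3D}{N}<\frac1{2D^2}.
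\]
Rounding therefore recovers $c_0,c_1,\dots,c_m$ in turn.

Part (i) gives (G1).
Part (ii) shows that $c\cdot q$ determines $c$, which gives (G2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
\emph{Choice of $q$.}
By scaling, the closed regions fail to cover $\Delta_m$ exactly when some $x\in\mathbb{R}^m_+$ satisfies the following condition:
\begin{equation}\label{eq:uncovered}
\text{every }\cU_k\text{ with }a_k\in\cC\text{ has a cut }w\text{ such that }w\cdot x\le-1.
\end{equation}
(For $\cC=\varnothing$, take $x=0$.)
If such an $x$ exists, fix one such cut for each closed action.
These inequalities define a nonempty polyhedron in $\mathbb{R}^m_+$, which has a vertex.
That vertex solves $m$ independent equations of the form $x_i=0$ or $w\cdot x=-1$, where $w$ is one of the at most $n^2$ stored cuts.
Trying at most $\binom{m+n^2}{m}$ systems thus decides the test in Line~\ref{line:outer}.
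If a nonnegative solution satisfies~\eqref{eq:uncovered}, we multiply it by the absolute value of the determinant, which is at least $1$, and obtain a short $x$ satisfying~\eqref{eq:uncovered}.
The vector $q$ of Lemma~\ref{lem:digits} is then positive, generic, and uncovered, so it can be used in Line~\ref{line:q}.

\emph{Precision.}
The vectors $q$ and $v$ have integer entries of $\cO(m\log N)$ bits.
Every time $t_h$ in Algorithm~\ref{alg:check} is at most $N^{m+1}+1$ and has denominator at most $D$.
Hence all queried strategies have bit-complexity $\cO(m\log N)=\cO(m^3L)$.

\emph{Search without lists.}
If $v\in\cP_j$, the answer is $a_j$ on the whole ray.
Otherwise, \eqref{eq:threshold} holds with threshold $\tau=c\cdot q<N^{m+1}$, where $c$ is the output of Algorithm~\ref{alg:check}.
One query at $s=N^{m+1}$ distinguishes the two cases.
In the second case, we bisect $[0,N^{m+1}]$: the answer $a_j$ at $s$ implies $\tau\ge s$, and any other answer implies $\tau\le s$.
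After $\lceil(m+2)\log_2N\rceil=\cO(m^3L)$ queries, each of $\cO(m^3L)$ bits, $\tau$ is known to within $1/N$, and Lemma~\ref{lem:digits} recovers $c$.
The proof of Theorem~\ref{thm:main} now applies with $\cO(m^3L)$ in place of $4mL$.

\emph{Time.}
Each of the at most $n^2$ upper bounds has its vertices enumerated by solving at most $\binom{m+n}{m}$ linear systems.
Both this number and $\binom{m+n^2}{m}$ are polynomial when $m$ or $n$ is fixed, and all remaining work is polynomial per sample.
\end{proof}

\section{Extension to the Case with Equivalent Follower's Actions}\label{app:equiv}

Actions $a_j\neq a_k$ are \emph{equivalent} if $f_j=f_k$.
As in the corresponding extension of \citet{Bacchiocchi2025}, we let $L$ bound the bit-complexity of both players' payoffs, and we separate equivalent actions by the leader's payoffs.
Actions that are identical for \emph{both} players count as one action, which the follower always reports under the same name.

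Redefine
\[
w_{jk}\coloneqq\begin{cases}f_j-f_k&\text{if }f_j\ne f_k,\\ \ell_j-\ell_k&\text{if }f_j=f_k,\end{cases}
\]
and define $\cP_j$ from these vectors as in Section~\ref{sec:prelim}.
Every $w_{jk}$ is still in $\cW$, and $a_j$ is still a best response throughout $\cP_j$.
Property~\eqref{O1} holds: if $\Or(p)=a_j$ and $f_k=f_j$, then $a_k$ is also a best response, so $\ell_j\cdot p\ge\ell_k\cdot p$ by the tie-breaking rule.
Property~\eqref{O2} follows from~\eqref{O1}, because $w_{kj}=-w_{jk}$.
The proofs above use nothing else about the vectors $w_{jk}$, which gives the following.

\begin{theorem}
Theorems~\ref{thm:main} and~\ref{thm:time} hold, with the same algorithms and bounds, in SGs with equivalent follower's actions.
\end{theorem}

Each region still has one inequality for each other action.
The binomial term therefore stays $\binom{m+n}{m}$, whereas the bound of \citet{Bacchiocchi2025} for this case has $\binom{m+2n}{m}$.

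\end{document}
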